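\documentclass[12pt]{amsart}
\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{{\mathbb R}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{ex}{Example}
\newtheorem{Remark}{Remark}

\begin{document}

\title[A trinomial and a tetranomial]{The Number of Positive Roots of a Trinomial and a Tetranomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(3,m)$ be the largest number of isolated {\it positive roots} of a system of two real equations in two unknowns, one with three terms and the other with $m$ terms. It was known that $N(3,3)=5$ and that $7\leq N(3,4)\leq 11$. We prove that $N(3,4)=9$. The upper bound comes from the topology of the level curves of a harmonic function and from the rule of signs for the Laplace transform. The lower bound comes from an explicit formula for a Wronskian.
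\end{abstract}

\maketitle

\section{Introduction.}

An {\it $m$-nomial} in two variables is a sum of at most $m$ terms $cx^ay^b$ (everywhere below both the coefficients and the exponents are real numbers). It defines a function on the quadrant $x>0$, $y>0$. A common zero of two such functions is called a {\it positive root} of the corresponding system. Denote by $N(3,m)$ the largest number of isolated positive roots of a system which consists of a trinomial and an $m$-nomial.

By Descartes' rule an $m$-nomial in one variable has at most $m-1$ isolated positive zeros. Kushnirenko conjectured that for a system these numbers should be multiplied, which would give $N(3,m)=2m-2$. The number $N(3,m)$ is finite by Khovanskii's theorem \cite{Kh}, but Haas \cite{H} found two trinomials with five positive roots. Li, Rojas and Wang \cite{LRW} proved that $N(3,3)=5$ and $N(3,m)\leq 2^m-2$. Later Koiran, Portier and Tavenas \cite{KPT} obtained a bound which is cubic in $m$.

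The next case $m=4$ remained open. Gomez, Niles and Rojas \cite{GNR} constructed a trinomial and a tetranomial with $7$ positive roots. The upper bound $14$ from \cite{LRW} was lowered to $11$ by El Hilany (see \cite{EH} and his joint paper with Tavenas \cite{EHT}). For two equations with five monomials in total the sharp bound $8$ was recently found in \cite{F}. That result does not apply here, since a trinomial and a tetranomial in general require six monomials. We prove the identity
\begin{equation}\label{main}
N(3,4)=9.
\end{equation}
Moreover, nine nondegenerate positive roots occur for ordinary polynomials (Theorems \ref{upper} and \ref{lower}).

As in \cite{LRW}, the problem reduces to counting the zeros of a function
\begin{equation}\label{f}
f(x)=\sum_{i=1}^4 c_i\,x^{a_i}(1-x)^{b_i}
\end{equation}
on the interval $I=(0,1)$. Two applications of Rolle's theorem lead to an equation with two terms whose coefficients are cubic polynomials. By a theorem from \cite{EH}, \cite{EHT} this equation has at most eight solutions. We determine where its critical points lie when there are exactly eight (Theorem \ref{twoterm}). This gives the bound $9$ unless the exponents form a {\it chain}, i.e. unless the sequences $a_i$ and $b_i$ are ordered in the same way.

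For a chain we use a different argument. We divide $f$ by the term which decays fastest at the ends of $I$ and count the sign changes of the inverse Laplace transform of the quotient (see sec.\,\ref{seclaplace} and sec.\,\ref{secchain}). The idea of removing the narrowest term by a deconvolution was used for sums of Gaussians by Kalai, Moitra and Valiant \cite{KMV}. In our situation the convolution kernels need not diminish the number of sign changes, so the fractional parts of the exponents require separate treatment.

For the lower bound we find a function (\ref{f}) with a zero of order nine and then split this zero. Mousseau \cite{M} proved that, for integer exponents, an isolated root of a trinomial and an $m$-nomial in the complex torus has multiplicity at most $(m-1)(m+2)/2$. He attained this bound for $m=3$ by making a Wronskian equal to a power of a linear function. We follow the same plan for $m=4$. It can be carried out by hand because in suitable coordinates the Wronskian is given by a short formula (Theorem \ref{formula}).

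Sections 3--6 deal with the upper bound and sections 7--8 with the lower bound. The two parts can be read independently.

\section{Reduction to one variable}

\subsection{Functions on an interval}

The following lemma is standard (see \cite{LRW}).

\begin{Lemma}\label{reduction}
(1) If every function (\ref{f}) which is not identically zero has at most nine zeros on $I$, then $N(3,4)\leq 9$.

(2) If some function (\ref{f}) has nine simple zeros on $I$, then there are a trinomial and a tetranomial with nonnegative integer exponents having nine nondegenerate positive roots.
\end{Lemma}

\begin{proof}
(1) Suppose that the exponent vectors of the trinomial lie on a line. By Descartes' rule its zero set consists of at most two curves, which are straight lines in logarithmic coordinates. On each of them the tetranomial has at most three isolated zeros.

Otherwise we may assume that the three coefficients are not all of the same sign. After division by one of its terms the first equation becomes $X+Y=1$, where $X$ and $Y$ are monomials with positive coefficients and independent exponent vectors. The functions $X,Y$ are coordinates on the quadrant, and the second equation is again a tetranomial in these coordinates. Its restriction to the line $X+Y=1$ has the form (\ref{f}).

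(2) Simple zeros persist under a small change of the exponents. So we can make the exponents rational, with a common denominator $k$. Now take the system $x^k+y^k-1=\sum c_ix^{ka_i}y^{kb_i}=0$ and multiply the second equation by a suitable monomial.
\end{proof}

\subsection{Wronskians}\label{secwr}

Put $u_i=|x|^{a_i}|1-x|^{b_i}$ for $x\in\R\setminus\{0,1\}$, and let $D=x(1-x)\,d/dx$. Then
$$
Du_i=\ell_iu_i,\qquad\text{where }\ \ell_i=a_i(1-x)-b_ix.
$$
Denote by $W(g_1,\dots,g_k)$ the Wronskian $\det (D^{j-1}g_i)$. By induction $D^ju_i/u_i$ is a polynomial of degree at most $j$, equal to $a_i^j$ at $x=0$ and to $(-b_i)^j$ at $x=1$. Therefore
$$
W(u_{i_1},\dots,u_{i_k})=W_{i_1\dots i_k}\,u_{i_1}\cdots u_{i_k},
$$
where $W_{i_1\dots i_k}$ is a polynomial with the following properties: 1) its degree is at most $k(k-1)/2$; 2) its value at $0$ is the Vandermonde determinant of $a_{i_1},\dots,a_{i_k}$; 3) its value at $1$ is the Vandermonde determinant of $-b_{i_1},\dots,-b_{i_k}$. In particular $W_{ij}=\ell_j-\ell_i$.

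We will use the classical identity
\begin{equation}\label{jacobi}
W\bigl(W(\mathbf g,g),W(\mathbf g,h)\bigr)=W(\mathbf g)\,W(\mathbf g,g,h),
\end{equation}
in which $\mathbf g$ stands for a list $g_1,\dots,g_k$. Together with the quotient rule it gives
\begin{equation}\label{rolle}
D\,\frac{g}{u_i}=\frac{W(u_i,g)}{u_i^2},\qquad
D\,\frac{W(u_i,g)}{W(u_i,u_j)}=\frac{u_i\,W(u_i,u_j,g)}{W(u_i,u_j)^2}.
\end{equation}
Applying Rolle's theorem twice we obtain the next lemma (compare with \cite{KPT}).

\begin{Lemma}\label{twosteps}
Let $J$ be an interval which contains neither the points $0,1$ nor a root of $W_{ij}$. If a smooth function $g$ has $n$ zeros on $J$, then $W(u_i,u_j,g)$ has at least $n-2$ zeros on $J$.
\end{Lemma}

\section{Equations with two terms}

Let $p,q$ be coprime real polynomials which do not vanish at $0$ and $1$, and let $d=\deg p+\deg q$. Let $\alpha,\beta$ be real numbers such that none of $\alpha$, $\beta$, $\alpha+\beta$ is an integer. Consider on $I$ the function
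$$
\Phi=x^\alpha(1-x)^\beta\,p/q.
$$
Its derivative is $x^{\alpha-1}(1-x)^{\beta-1}T/q^2$, where
$$
T=x(1-x)(p'q-pq')+\bigl(\alpha(1-x)-\beta x\bigr)pq
$$
is a nonzero polynomial of degree at most $d+1$.

\subsection{The level curve}

The function $v=\log|\Phi|$ extends to a single-valued function on the Riemann sphere. It is harmonic outside the {\it singular points}, which are $0,1,\infty$ and the roots of $pq$. If $t$ is a local parameter at a singular point, then $v$ is the sum of $\pm\mu\log|t|$ and a harmonic function. We call the number $\mu>0$ the {\it weight} of the point. The weight of a root is its multiplicity.

We say that $\Phi$ is {\it regular} if zero is not a critical value of $v$. The function $v$ has finitely many critical points, so $C\Phi$ is regular for all but finitely many $C\neq0$.

Let $\Phi$ be regular. Then the curve $v=0$ is a finite union of disjoint smooth circles. The components of its complement will be called {\it regions}. By the maximum principle each region contains a singular point. To a circle $\gamma$ we assign the positive number
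$$
\mu(\gamma)=\frac1{2\pi}\int_\gamma|\operatorname{grad}v|\,|dx|.
$$
The function $v$ has constant sign in each region, so Green's formula gives the following.

\begin{Lemma}\label{flux}
The sum of the weights of the singular points in a region is equal to the sum of the numbers $\mu(\gamma)$ over its boundary circles.
\end{Lemma}

The function $v$ is invariant under complex conjugation. Hence a circle which meets the real projective line is symmetric, and it crosses this line transversally at exactly two points. We call the circle {\it inner} if both points belong to $I$, and {\it crossing} if exactly one of them does.

An inner circle $\gamma$ bounds a disc whose real points lie in $I$. We call it an {\it inner disc}. The function $\Phi$ is meromorphic near this disc, and it maps $\gamma$ onto the unit circle as a covering of degree $\mu(\gamma)$. A crossing circle separates $0$ from $1$.

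\subsection{The number of solutions}

The inequality in the next theorem is due to El Hilany (see \cite{EH}, \cite{EHT}), who obtained it from the preimage of the real line. We use the preimage of the unit circle instead, and this also gives the statement about equality.

\begin{Theorem}\label{twoterm}
If $\Phi$ is regular, then the equation $\Phi=1$ has at most $d+2$ solutions on $I$. If it has exactly $d+2$ solutions, then $T$ has $d+1$ distinct roots on $I$.
\end{Theorem}

\begin{proof}
Every solution lies on an inner circle or on a crossing circle. For an inner circle $\gamma$ denote by $R(\gamma)$ the region adjacent to $\gamma$ from the side of its inner disc. Different circles give different regions, and these regions do not contain $0,1,\infty$. The circle $\gamma$ carries at most $\mu(\gamma)$ solutions. By Lemma \ref{flux} the number $\mu(\gamma)$ does not exceed the number of roots of $pq$ in $R(\gamma)$. (Roots are counted with multiplicities.) So the inner circles carry at most $d'$ solutions, where $d'$ is the number of roots in all the regions $R(\gamma)$.

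Let $\gamma_1,\dots,\gamma_m$ be the crossing circles, in the order in which they meet $I$. If $m=0$ there are at most $d$ solutions, so assume that $m>0$. These circles cut the sphere into $m+1$ parts. Let $R_0$ be the region adjacent to $\gamma_1$ from the side of $0$. For $j\geq1$ let $R_j$ be the region adjacent to $\gamma_j$ from the side of $1$. The regions $R_0,\dots,R_m$ lie in different parts and outside the inner discs. Each of them contains a singular point. Hence $m+1\leq 3+d''$, where $d''$ is the number of roots in these regions. Thus the number of solutions is at most
$$
d'+m\leq d'+d''+2\leq d+2.
$$

Assume now that there are $d+2$ solutions. Then all the inequalities above are equalities, and we have:

1) $\Phi=1$ at each of the points $\gamma_j\cap I$;

2) each $R_j$ contains exactly one singular point, and if this point is a root then it is simple;

3) the points $0,1,\infty$ lie in the regions $R_j$, so that $0\in R_0$ and $1\in R_m$;

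4) each $R(\gamma)$ has only one boundary circle, so that the closed inner discs are disjoint.

Moving along $I$ and going around the inner discs, one sees that every point of $I$ outside the closed inner discs and the crossing circles belongs to one of the regions $R_j$.

Let us show that $R_j\cap I$ contains no root of $pq$. For $j=0$ and $j=m$ this follows from 2) and 3). Suppose that there is such a root for some $0<j<m$. By 2) the total weight of $R_j$ is $1$. We have $\mu(\gamma_j)>0$, and $\mu(\gamma)\geq1$ for every inner circle $\gamma$. So by Lemma \ref{flux} no inner circle is adjacent to $R_j$. Therefore the whole interval between $\gamma_j\cap I$ and $\gamma_{j+1}\cap I$ lies in $R_j$, and $\Phi$ changes sign exactly once on it. This contradicts 1).

It remains to find a root of $T$ between any two consecutive solutions $\xi<\xi'$. If they lie on the same inner circle, then one of the functions $\Phi$, $1/\Phi$ is smooth on $[\xi,\xi']$, and Rolle's theorem gives a root of $T$. Otherwise $(\xi,\xi')$ contains an open interval which lies in some $R_j$ and has both ends on the curve $v=0$. The function $v$ is smooth on this interval, and Rolle's theorem applies again.
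\end{proof}

\begin{ex}
Let $g=c_1u_1+c_2u_2+c_3u_3$ have generic coefficients and exponents. The equation $D(g/u_1)=0$ has the form $\Phi=1$ with $d=2$. So $g$ has at most five zeros on $I$. This is the bound for two trinomials from \cite{LRW}.
\end{ex}

\section{Exponents which do not form a chain}

\subsection{Generic functions}

Let $f$ be as in (\ref{f}) and let $\{i,j,k,l\}=\{1,2,3,4\}$. Then
\begin{equation}\label{F}
W(u_i,u_j,f)=u_iu_j\,\bigl(c_kW_{ijk}u_k+c_lW_{ijl}u_l\bigr).
\end{equation}

\begin{Definition}
The function $f$ is {\it generic} if for every such choice of indices:

(i) $c_i\neq0$, and the numbers $a_i-a_j$, $b_i-b_j$ and their sum are not integers;

(ii) the function $\Phi=-c_kW_{ijk}u_k/(c_lW_{ijl}u_l)$ is regular;

(iii) the functions $W(u_i,f)$ and $W_{ij}$ have no common zero on $I$.
\end{Definition}

\begin{Lemma}\label{generic}
If some function (\ref{f}) which is not identically zero has ten zeros on $I$, then some generic function (\ref{f}) has at least ten zeros on $I$.
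\end{Lemma}

\begin{proof}
For small $\epsilon$ of a suitable sign, the function $f+\epsilon u_1$ changes sign twice near at least half of the given zeros of even order. It also changes sign near each zero of odd order. So it changes sign at least ten times, and this property persists under small perturbations.

Perturb the function so that (i) holds and the graphs of no three of the $\ell_i$ have a common point. For these exponents, conditions (ii) and (iii) exclude only finitely many values of the ratios $c_k/c_l$.
\end{proof}

\subsection{Zeros of the second Wronskian}

\begin{Theorem}\label{eight}
If $f$ is generic, then $W(u_i,u_j,f)$ has at most eight zeros on $I$. If in addition $W_{ij}$ has no root on $I$, then it has at most seven.
\end{Theorem}

\begin{proof}
Let $r$ be the degree of the greatest common divisor of $W_{ijk}$ and $W_{ijl}$. By (\ref{F}) each zero is a root of this divisor or a solution of $\Phi=1$. Theorem \ref{twoterm} applies to $\Phi$ with $d\leq 6-2r$, so there are at most $8-r$ zeros.

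If there are eight zeros, then $r=0$, $d=6$, and $T$ has seven distinct roots on $I$. By (\ref{jacobi}) the polynomial $T$ is proportional to $W_{ij}W_{1234}$. Since $\deg W_{1234}\leq6$, one of these roots is a root of $W_{ij}$.
\end{proof}

\begin{Corollary}\label{notchain}
If $f$ is generic and $(a_i-a_j)(b_i-b_j)<0$ for some $i,j$, then $f$ has at most nine zeros on $I$.
\end{Corollary}

\begin{proof}
The linear function $W_{ij}$ has the same sign at $0$ and at $1$. Apply Theorem \ref{eight} and Lemma \ref{twosteps}.
\end{proof}

\section{The Laplace transform}\label{seclaplace}

\subsection{The rule of signs}

The {\it number of sign changes} of a function is the largest $r$ such that it takes nonzero values of alternating signs at some points $s_0<\dots<s_r$ of its domain. We recall Laguerre's rule (see \cite{PS}, Part V).

\begin{Theorem}[Laguerre]\label{laguerre}
Let $\varphi$ be defined and continuous on the complement of a finite subset of $\R$. Assume that $\varphi$ is not identically zero and has $r$ sign changes. If $e^{xs}\varphi(s)$ is integrable for all $x$ in an open interval, then the function $\int e^{xs}\varphi(s)\,ds$ has at most $r$ zeros on this interval.
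\end{Theorem}

This follows from Rolle's theorem by induction on $r$. Indeed, the operator $d/dx-s_*$ multiplies $\varphi$ by $s-s_*$, and for a suitable $s_*$ this removes one sign change.

\subsection{The kernels}

For $\alpha>0$, any real $\beta$ and $s>0$ put
$$
K_{\alpha,\beta}(s)=\int_0^\infty e^{-t}\,t^{\alpha-1}(s+t)^{\beta-1}\,dt.
$$
This function is positive and is equivalent to $\Gamma(\alpha)s^{\beta-1}$ as $s\to\infty$. It satisfies
\begin{equation}\label{deriv}
K_{\alpha,\beta}'=(\beta-1)K_{\alpha,\beta-1}.
\end{equation}
For $\beta<1$ we have $\Gamma(1-\beta)(s+t)^{\beta-1}=\int_0^\infty e^{-(s+t)y}y^{-\beta}dy$. Integrating over $t$ and putting $x=1+y$ we get
\begin{equation}\label{cut}
e^{-s}K_{\alpha,\beta}(s)=\frac{\Gamma(\alpha)}{\Gamma(1-\beta)}\int_1^\infty e^{-sx}x^{-\alpha}(x-1)^{-\beta}\,dx .
\end{equation}

Now let $\alpha,\beta>0$. Consider the function $|s|^{\alpha-1}/\Gamma(\alpha)$ supported on $s<0$ and the function $e^{-s}s^{\beta-1}/\Gamma(\beta)$ supported on $s>0$. Denote their convolution by $k_{\alpha,\beta}$ and regard it as a function on $\R\setminus\{0\}$. For $s>0$ we have
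$$
k_{\alpha,\beta}(s)=\frac{e^{-s}K_{\alpha,\beta}(s)}{\Gamma(\alpha)\Gamma(\beta)},\qquad
k_{\alpha,\beta}(-s)=\frac{K_{\beta,\alpha}(s)}{\Gamma(\alpha)\Gamma(\beta)}.
$$
The Laplace transform takes convolutions to products, so
\begin{equation}\label{transform}
\int_\R e^{xs}k_{\alpha,\beta}(s)\,ds=x^{-\alpha}(1-x)^{-\beta}\qquad\text{for } x\in I.
\end{equation}
For the same reason
\begin{equation}\label{integr}
k_{\alpha+1,\beta}(s)=\int_s^\infty k_{\alpha,\beta}(t)\,dt,\qquad
e^sk_{\alpha,\beta+1}(s)=\int_{-\infty}^s e^tk_{\alpha,\beta}(t)\,dt.
\end{equation}

\begin{Lemma}\label{shift}
The number of sign changes of $\sum c_ik_{\alpha_i,\beta_i}$ does not increase if one adds $1$ to all the $\alpha_i$, or to all the $\beta_i$.
\end{Lemma}

\begin{proof}
Suppose that $\int_{-\infty}^s\psi$ has alternating signs at $s_0<\dots<s_r$. Then the integrals of $\psi$ over $(-\infty,s_0),(s_0,s_1),\dots,(s_{r-1},s_r)$ have alternating signs, so $\psi$ has at least $r$ sign changes. The same holds for $\int_s^\infty\psi$. Now use (\ref{integr}).
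\end{proof}

\subsection{Comparison of two kernels}

\begin{Lemma}\label{ratio}
If $\alpha_1>\alpha_2>0$, $\beta_1>\beta_2$ and $\beta_2\leq1$, then the ratio $K_{\alpha_1,\beta_1}/K_{\alpha_2,\beta_2}$ is strictly increasing on $s>0$.
\end{Lemma}

\begin{proof}
The ratio is the mean value of $t^{\alpha_1-\alpha_2}(s+t)^{\beta_1-\beta_2}$ with respect to the probability measure $\nu_s$ proportional to $e^{-t}t^{\alpha_2-1}(s+t)^{\beta_2-1}dt$. The function being averaged increases strictly both in $s$ and in $t$. For $s'>s$ the density of $\nu_{s'}$ with respect to $\nu_s$ is proportional to
$$
\bigl((s+t)/(s'+t)\bigr)^{1-\beta_2},
$$
which is nondecreasing in $t$. So replacing $\nu_s$ by $\nu_{s'}$ does not decrease the mean value of an increasing function of $t$.
\end{proof}

For $\beta_2>1$ the ratio need not be monotone, but a weaker statement survives.

\begin{Lemma}\label{twokernels}
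Let $\alpha_1>\alpha_2>0$, $\beta_1>\beta_2>0$ and $c>0$. Then there are $s_1\leq s_2$ such that the function $k_{\alpha_2,\beta_2}-ck_{\alpha_1,\beta_1}$ is nonnegative on $(s_1,s_2)$ and nonpositive outside $[s_1,s_2]$.
\end{Lemma}

\begin{proof}
The function is negative for large $|s|$, so it is enough to show that it has at most two sign changes. By Lemma \ref{shift} we may assume that $\alpha_2,\beta_2\leq1$. Then by Lemma \ref{ratio} the ratio $k_{\alpha_1,\beta_1}/k_{\alpha_2,\beta_2}$ decreases on $s<0$ and increases on $s>0$. So no point where the function is negative lies between two points where it is positive.
\end{proof}

\section{Exponents which form a chain}\label{secchain}

If Corollary \ref{notchain} does not apply to a generic function $f$, then its terms can be numbered so that
\begin{equation}\label{chain}
a_1<a_2<a_3<a_4,\qquad b_1<b_2<b_3<b_4.
\end{equation}
We assume (\ref{chain}) in this section. By sec.\,\ref{secwr} each of the polynomials $W_{12}$, $W_{123}$ has opposite signs at $0$ and at $1$. Hence the only root of $W_{12}$ lies in $I$. Denote by $r_+$ and $r_-$ the numbers of roots of $W_{123}$ on $(1,\infty)$ and on $(-\infty,0)$. Since $W_{123}$ has degree at most three and has a root in $I$,
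\begin{equation}\label{r}
r_++r_-\leq2.
\end{equation}

\subsection{Signs of the coefficients}

\begin{Lemma}\label{signs}
If $f$ is generic and has at least ten zeros on $I$, then $c_1c_2<0$ and $c_2c_3<0$.
\end{Lemma}

\begin{proof}
Put $g=W(u_1,f)/W(u_1,u_2)$. This function has one pole on $I$, and its zeros are the critical points of $f/u_1$. By (\ref{rolle}) and Theorem \ref{eight} it has at most eight critical points on $I$. So by Rolle's theorem $g$ has either nine or ten zeros. Near both ends of $I$ we have
$$
\frac f{u_1}=c_1+c_2\frac{u_2}{u_1}\,(1+o(1)),\qquad
g=c_2+c_3\frac{W_{13}u_3}{W_{12}u_2}\,(1+o(1)).
$$
The two fractions on the right are positive there and tend to zero.

If $c_1c_2>0$, then $|f/u_1|$ has a maximum between each end of $I$ and the nearest zero of $f$. So $g$ has at least eleven zeros, which is impossible.

If $c_2c_3>0$, then $|g|>|c_2|$ near both ends of $I$. The zeros of $g$ divide $I$ into at least ten intervals, and at least nine of them do not contain the pole. On each of these $|g|$ has an interior maximum. This gives nine critical points, which is also impossible.
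\end{proof}

\subsection{A sum of three kernels}

Put $\alpha_i=a_4-a_i$ and $\beta_i=b_4-b_i$ for $i=1,2,3$, and let
$$
\varphi=c_1k_{\alpha_1,\beta_1}+c_2k_{\alpha_2,\beta_2}+c_3k_{\alpha_3,\beta_3}.
$$

\begin{Theorem}\label{seven}
If $f$ is generic, $c_1,c_3>0$ and $c_2<0$, then $\varphi$ has at most seven sign changes.
\end{Theorem}

\begin{proof}
By Lemma \ref{shift} we may subtract the integer part of $\alpha_3$ from all the $\alpha_i$ and the integer part of $\beta_3$ from all the $\beta_i$. So assume that $0<\alpha_3<1$ and $0<\beta_3<1$. None of the $\alpha_i,\beta_i$ is an integer. For $s>0$ we have
$$
e^s\varphi=d_1K_{\alpha_1,\beta_1}+d_2K_{\alpha_2,\beta_2}+d_3K_{\alpha_3,\beta_3},
$$
where $d_i$ has the sign of $c_i$. Let us show that $\varphi$ has at most $2+r_+$ sign changes on $s>0$. There are three cases.

I) Let $\beta_1<1$. On $(1,\infty)$ the functions $x^{-\alpha_i}(x-1)^{-\beta_i}$ differ from the functions $u_i$ by a common positive factor. So by (\ref{cut}) and Theorem \ref{laguerre} the number of zeros of $\varphi$ on $s>0$ is at most the number of zeros on $(1,\infty)$ of a linear combination $g$ of $u_1,u_2,u_3$ with nonzero coefficients. The Wronskian $W(u_1,u_2,g)$ is a nonzero multiple of $W_{123}u_1u_2u_3$, and $W_{12}$ has no root on $(1,\infty)$. By Lemma \ref{twosteps} the function $g$ has at most $2+r_+$ zeros there.

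II) Let $\beta_1>1$ and $\beta_2<2$. By (\ref{deriv}),
\begin{multline*}
\frac{(e^s\varphi)'}{K_{\alpha_2,\beta_2-1}}=
d_1(\beta_1-1)\frac{K_{\alpha_1,\beta_1-1}}{K_{\alpha_2,\beta_2-1}}+d_2(\beta_2-1)\\
-d_3(1-\beta_3)\frac{K_{\alpha_3,\beta_3-1}}{K_{\alpha_2,\beta_2-1}}.
\end{multline*}
By Lemma \ref{ratio} the first ratio on the right strictly increases and the second strictly decreases. So the right side is strictly increasing. Hence $(e^s\varphi)'$ has at most one zero on $s>0$, and $\varphi$ has at most two.

III) Let $\beta_2>2$. Write $-e^s\varphi=H-G$, where
$$
H=-e^s(c_1k_{\alpha_1,\beta_1}+c_2k_{\alpha_2,\beta_2}),\qquad G=c_3e^sk_{\alpha_3,\beta_3}.
$$
Since $\beta_3<1$, formula (\ref{deriv}) shows that $G$ is positive, decreasing and convex on $s>0$. By (\ref{integr}) the function $H$ is obtained by integrating
$$
-e^s(c_1k_{\alpha_1,\beta_1-2}+c_2k_{\alpha_2,\beta_2-2})
$$
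twice from $-\infty$. So by Lemma \ref{twokernels} there are $s_1\leq s_2$ such that $H$ is nonpositive on $(-\infty,s_1]$, convex on $[s_1,s_2]$ and concave on $[s_2,\infty)$.

Suppose that $H(s)>G(s)$ for some $0<s\leq s_2$. Then $H(s)>0\geq H(s_1)$, so by convexity $H$ increases on $[s,s_2]$. Hence $H>G$ on this whole segment. For $s>\max(0,s_2)$ the function $H-G$ is concave. It follows that the set of $s>0$ where $H>G$ is an interval (possibly empty). So $\varphi$ has at most two sign changes on $s>0$.

The substitution $x\mapsto1-x$ interchanges the $a_i$ with the $b_i$ and $r_+$ with $r_-$. Since $k_{\alpha,\beta}(-s)=e^sk_{\beta,\alpha}(s)$, the same argument gives at most $2+r_-$ sign changes on $s<0$. At most one more can occur in passing from one half-line to the other. By (\ref{r}) the total is at most seven.
\end{proof}

\subsection{The upper bound}

\begin{Theorem}\label{upper}
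A trinomial and a tetranomial have at most nine isolated positive roots.
\end{Theorem}

\begin{proof}
By Lemmas \ref{reduction} and \ref{generic} it is enough to show that a generic function $f$ cannot have ten zeros on $I$. Suppose that it does. By Corollary \ref{notchain} we may assume (\ref{chain}). By Lemma \ref{signs}, after changing the sign of $f$ if necessary, $c_1,c_3>0$ and $c_2<0$. From (\ref{transform}) we get
$$
\frac{d^2}{dx^2}\,\frac{f}{u_4}=\int_\R e^{xs}s^2\varphi(s)\,ds.
$$
By Theorems \ref{seven} and \ref{laguerre} this function has at most seven zeros on $I$. By Rolle's theorem $f$ has at most nine, which is a contradiction.
\end{proof}

\section{A formula for the Wronskian}

In the rest of the paper we do not keep the three singular points at $0,1,\infty$. We let them be the roots of a cubic polynomial, and we use the freedom of choosing the coordinate to simplify the exponents.

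Let $P=p_0+p_1x+p_2x^2+p_3x^3$. From now on $D=P\,d/dx$, and Wronskians are taken with respect to this operator. Let $r_1,r_2,r_3$ be nonzero real numbers with distinct squares. Put
$$
\sigma=r_1^2+r_2^2+r_3^2,\qquad \tau=r_1^2r_2^2+r_1^2r_3^2+r_2^2r_3^2,\qquad \kappa=r_1r_2r_3,
$$
and $A_j=r_j+\kappa x/r_j$. Let $\ell_1,\dots,\ell_4$ be the four linear functions
$$
\epsilon_1A_1+\epsilon_2A_2+\epsilon_3A_3,\qquad \epsilon_j=\pm1,\quad \epsilon_1\epsilon_2\epsilon_3=1.
$$
On an interval where $P\neq0$ let $u_i$ be a positive solution of $Du_i=\ell_iu_i$.

\begin{Theorem}\label{formula}
The identity $W(u_1,u_2,u_3,u_4)=C\,w\,u_1u_2u_3u_4$ holds, where $C\neq0$ depends only on $r_1,r_2,r_3$ and
\begin{equation}\label{w}
w=4(1-\sigma x^2+\tau x^4-\kappa^2x^6)+P\,(8+8\kappa x^3+3P-2xP').
\end{equation}
At every point $x\neq0$ of the interval some three of the functions $u_i$ have a nonzero Wronskian.
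\end{Theorem}

\begin{proof}
Regard $\ell=(\ell_1,\dots,\ell_4)$ as a function on the set of four triples $(\epsilon_1,\epsilon_2,\epsilon_3)$. Divide the columns of the Wronskian by the $u_i$. Its rows become
$$
1,\qquad \ell,\qquad \ell^2+P\ell',\qquad \ell^3+3P\ell\ell'+PP'\ell'.
$$
The functions $1,\epsilon_1,\epsilon_2,\epsilon_3$ form a basis of the functions on our set, and the product of any two different $\epsilon_j$ is the third one. Another basis consists of $1$ and
$$
v_1=\sum r_j\epsilon_j,\qquad v_2=\sum (\kappa/r_j)\epsilon_j,\qquad v_3=\sum r_j^3\epsilon_j,
$$
because the numbers $r_j^2$ are distinct. We have $\ell=v_1+xv_2$ and $\ell'=v_2$.

The coefficient of $\epsilon_1$ in $\ell^2/2$ is
$$
A_2A_3=\kappa/r_1+x(\sigma r_1-r_1^3)+\kappa x^2r_1.
$$
So modulo the first row
$$
\ell^2/2\equiv(\sigma x+\kappa x^2)v_1+v_2-xv_3,\qquad \ell\ell'\equiv(\sigma+2\kappa x)v_1-v_3.
$$
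The coefficient of $\epsilon_j$ in $\ell^3$ is $3(A_1^2+A_2^2+A_3^2)A_j-2A_j^3$. Here
$$
A_j^3=r_j^3+3\kappa xA_j+x^3(\kappa/r_j)^3,\qquad
(\kappa/r_j)^3=\kappa r_j^3-\kappa\sigma r_j+\tau\kappa/r_j.
$$
So modulo the first two rows
$$
\ell^3\equiv 2\kappa\sigma x^3v_1-2\tau x^3v_2-2(1+\kappa x^3)v_3.
$$
Thus, up to a nonzero factor depending only on the $r_j$, our determinant is equal to
$$
\begin{vmatrix}
1&x&0\\
2\sigma x+2\kappa x^2&2+P&-2x\\
2\kappa\sigma x^3+3P(\sigma+2\kappa x)&PP'-2\tau x^3&-2-2\kappa x^3-3P
\end{vmatrix}.
$$
Subtracting $x$ times the first column from the second we find that it is
\begin{multline*}
-(2+P-2\sigma x^2-2\kappa x^3)(2+2\kappa x^3+3P)\\
+2x\bigl(PP'-2\tau x^3-2\kappa\sigma x^4-3\sigma xP-6\kappa x^2P\bigr)=-w.
\end{multline*}
For $x\neq0$ the first two rows of this $3\times3$ matrix are independent, which proves the last statement.
\end{proof}

According to (\ref{w}), the coefficients of $w=\sum w_jx^j$ are
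\begin{equation}\label{coeff}
\begin{aligned}
w_0&=4+8p_0+3p_0^2, & w_6&=-4\kappa^2+8\kappa p_3-3p_3^2,\\
w_1&=4p_1(2+p_0), & w_5&=4p_2(2\kappa-p_3),\\
w_2&=-4\sigma+p_1^2+2p_2(4+p_0),\quad & w_4&=4\tau-p_2^2+2p_1(4\kappa-p_3),\\
w_3&=8(\kappa p_0+p_3).
\end{aligned}
\end{equation}

\section{A system with nine roots}

\subsection{A Wronskian with a root of order six}

Let $\rho=5+2\sqrt6$, so that $\rho^2=10\rho-1$ and $9<\rho<10$. Consider the following values of the parameters:
\begin{equation}\label{point}
\begin{gathered}
P=-3x+3\rho x^2-10x^3,\\
\kappa=\rho-15,\qquad 4\sigma=24\rho-51,\qquad 4\tau=114\rho-249.
\end{gathered}
\end{equation}

\begin{Lemma}\label{special}
At the point (\ref{point}):

(1) $P$ has three real roots $z_0<z_1<z_2$, and $z_1<1<z_2$;

(2) the numbers $\sigma,\tau,\kappa$ come from nonzero real numbers $r_1,r_2,r_3$ with distinct squares, and near this point the $r_j$ can be chosen as analytic functions of $\sigma,\tau,\kappa$;

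(3) $w=4(x-1)^6$;

(4) the map $(P,\sigma,\tau,\kappa)\mapsto w$ is a local diffeomorphism to the space of polynomials of degree at most six.
\end{Lemma}

\begin{proof}
(1) We have $P(0)=0$, $P'(0)<0$, $P(1)=3\rho-13>0$, and $P<0$ for large $x$.

(2) Put $\chi(t)=4(t^3-\sigma t^2+\tau t-\kappa^2)$. Since $4\kappa^2=896-80\rho$, we get
$$
\chi(0)<0,\qquad \chi(1)=170\rho-1090>0,\qquad \chi(10)=5714-1180\rho<0.
$$
So $\chi$ has three simple positive roots. Take for the $r_j$ their square roots, with signs chosen so that the product is $\kappa$.

(3) Substitute (\ref{point}) into (\ref{coeff}) and use $\rho^2=10\rho-1$. This gives
$$
(w_0,\dots,w_6)=(4,-24,60,-80,60,-24,4).
$$

(4) Consider the Jacobian matrix of $w_0,w_1,w_3,w_6,w_5,w_2,w_4$ with respect to $p_0,p_1,p_3,\kappa,p_2,\sigma,\tau$, in this order. It is triangular at our point because $p_0=0$. Its diagonal entries are
$$
8,\quad 8,\quad 8,\quad 8(5-\rho),\quad 8(\rho-10),\quad -4,\quad 4,
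$$
and none of them is zero.
\end{proof}

\subsection{Splitting a zero of order nine}

\begin{Theorem}\label{lower}
There exist a trinomial and a tetranomial with nonnegative integer exponents which have nine nondegenerate positive roots.
\end{Theorem}

\begin{proof}
We work with parameters close to (\ref{point}) and normalize the functions $u_i$ by $u_i(1)=1$. All jets below are taken at $x=1$. By Theorem \ref{formula} we can number the functions so that $W(u_1,u_2,u_3)$ does not vanish at $1$. Then $Lg=W(u_1,u_2,u_3,g)$ is a linear differential operator of order three whose leading coefficient does not vanish near $1$. For a function
$$
f=c_1u_1+c_2u_2+c_3u_3+u_4
$$
we have $Lf=C\,w\,u_1u_2u_3u_4$. The $2$-jet of $f$ can be chosen arbitrarily, and it determines $c_1,c_2,c_3$.

Let $\lambda\in\R^9$ consist of the $2$-jet of $f$ and the $5$-jet of $w$. Keep $w_6=4$. By parts (3) and (4) of Lemma \ref{special}, every small $\lambda$ determines the parameters and the function $f=f_\lambda$, and they depend analytically on $\lambda$. The function $f_0$ has zero $2$-jet, and $Lf_0$ vanishes to order exactly six. Hence
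$$
f_0=\gamma(x-1)^9+\cdots,\qquad \gamma\neq0.
$$

The $2$-jet of $f$ and the $5$-jet of $Lf$ determine the $8$-jet of $f$ by an invertible linear map. Multiplication by $Cu_1u_2u_3u_4$ is an invertible linear map on $5$-jets. So the $8$-jet of $f_\lambda$ is equal to $M(\lambda)\lambda$, where $M(\lambda)$ is an invertible matrix depending analytically on $\lambda$. By the inverse function theorem this jet takes all small values. For small $\epsilon>0$ choose $\lambda=\lambda(\epsilon)$ so that it is equal to the $8$-jet of
$$
\gamma\prod_{j=1}^9(x-1-j\epsilon).
$$
As $\epsilon\to0$ we have $\lambda(\epsilon)\to0$, and the Taylor coefficient of $(x-1)^9$ in $f_{\lambda(\epsilon)}$ tends to $\gamma$. Therefore
$$
\epsilon^{-9}f_{\lambda(\epsilon)}(1+\epsilon t)\longrightarrow\gamma\prod_{j=1}^9(t-j)
$$
uniformly on bounded sets, together with the derivatives. So for small $\epsilon$ the function $f_{\lambda(\epsilon)}$ has nine simple real zeros near $1$.

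It remains to return to the form (\ref{f}). For small $\epsilon$ the polynomial $P$ still has three real roots $z_0<z_1<z_2$, and the nine zeros lie in $(z_1,z_2)$. The forms $du_i/u_i=\ell_i\,dx/P$ have at most simple poles at these roots, with real residues, and they are regular at infinity. Let $X$ be the fractional linear function which takes $z_1,z_2,z_0$ to $0,1,\infty$. It maps $(z_1,z_2)$ onto $I$, and each $u_i$ is a constant multiple of a function $X^{a_i}(1-X)^{b_i}$ with real $a_i,b_i$. Now apply part (2) of Lemma \ref{reduction}.
\end{proof}

Theorems \ref{upper} and \ref{lower} together prove the identity (\ref{main}).

\begin{Remark}
The function $f_0$ gives a trinomial and a tetranomial with real exponents which have a positive root of multiplicity nine. This is the value of the bound from \cite{M} for $m=4$. A multiple root need not survive when the exponents are replaced by rational numbers, so we do not claim that multiplicity nine occurs for integer exponents.
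\end{Remark}

\end{document}
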